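\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\x}{\times}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ext}{Ext}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Elliptic Mapping Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

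\begin{abstract}
We determine when the mapping torus of a $(p-1)$-connected $2p$-manifold is
elliptic in the sense of Gromov. The answer depends only on the part of the
monodromy with eigenvalues of modulus one. As an application we classify the
closed elliptic $5$-manifolds with finitely generated $\pi_2$. We obtain an
obstruction to ellipticity which is seen neither by the fundamental group nor
by the real cohomology of finite covers, and elliptic $5$-manifolds whose
universal covers have arbitrarily large second Betti number.
\end{abstract}

\maketitle

{\small\textbf{MSC classification [2020]}: Primary 53C23, 55P62;
Secondary 55N25, 55S30.}

{\small\textbf{Key words}: elliptic manifold, Lipschitz map, mapping torus,
monodromy, minimal model.}

\section{Introduction}\label{sec:intro}

Following Gromov \cite[2.41]{Gr}, a closed oriented Riemannian $n$-manifold $M$
is called \emph{elliptic} if there is a Lipschitz map $f\colon\R^n\to M$ of
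positive asymptotic degree, that is,
$$
\limsup_{R\to\infty}\ R^{-n}\int_{B_R}f^*\mathrm{vol}_M>0 .
$$
This property depends only on the homotopy type of $M$. It should not be
confused with ellipticity in rational homotopy theory. The basic examples are
tori, spheres and their products, and the basic problem, which goes back to
Gromov, is to decide which manifolds are elliptic.

Three restrictions are known. The group $\pi_1(M)$ has polynomial growth
\cite[2.42]{Gr}, and is in fact virtually abelian \cite{MP}. The real
cohomology algebra of $M$, and hence of each finite cover, embeds in
$\bigwedge\R^n$; this is due to Berdnikov, Guth and Manin \cite{BGM}, and its
quasiregular analogue to Heikkil\"a and Pankka \cite{HP}. Finally, $M$ is
aspherical if $\pi_1(M)$ is virtually $\Z^n$ \cite[2.45]{Gr}. Manin and Prywes
\cite[\S1.2]{MP} point out that no further obstruction is known.

In the other direction, the cohomological condition is sufficient for simply
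connected formal manifolds \cite{BGM}, and elliptic manifolds are classified in
dimensions up to four \cite{MP}. With infinite fundamental group, the examples
in \cite{MP} come from products and maps of non-zero degree. Dimension five is
the first one in which a simply connected fibre can have a monodromy of infinite
order in cohomology. We consider the following problem:

\begin{quote}
Which closed $5$-manifolds are elliptic? In particular, is the ellipticity of a
mapping torus decided by its fundamental group and by the real cohomology of its
finite covers?
\end{quote}

In section \ref{sec:geography} we answer the first question for all
$5$-manifolds with finitely generated $\pi_2$. This includes all mapping tori
with simply connected fibre. The answer to the second question is negative.

Our starting point is the study of mapping tori by Bazzoni, Fern\'andez and
Mu\~noz \cite{BFM}, which extends an observation of Fern\'andez, Gray and Morgan
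\cite{FGM}. The cohomology of a mapping torus sees only the eigenvalue $1$ of
the monodromy. If this eigenvalue has a Jordan block of size two, then a
non-zero class $h$ is annihilated by the class $\tau$ of the circle, and
Poincar\'e duality shows that the Massey product $\langle\tau,\tau,h\rangle$
does not vanish. We apply this mechanism, with twisted coefficients, to the
eigenvalues that ordinary cohomology does not see.

The main result is Theorem \ref{thm:main}. Let $N$ be a closed $(p-1)$-connected
$2p$-manifold, $p\geq2$, and let $\varphi$ be an orientation-preserving
diffeomorphism of $N$. Denote by $H_u\subset H^p(N;\R)$ the sum of the
generalized eigenspaces of $\varphi^*$ for the eigenvalues of modulus one. Then
\emph{the mapping torus $N_\varphi$ is elliptic if and only if $\varphi^*$ is
diagonalizable on $H_u\otimes\C$ and $H_u$, with its intersection form, embeds
isometrically in $\bigwedge^p\R^{2p}$}. For $p=2$ the second condition means
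that $b^+(H_u)\leq3$ and $b^-(H_u)\leq3$.

Necessity is proved in section \ref{sec:twisted}. There we show, for any
elliptic manifold, that the cohomology groups with coefficients in all the
unitary characters embed simultaneously in $\bigwedge\C^n$
(Theorem \ref{thm:obstruction}). The proof adapts the rescaling argument of
\cite{BM,BGM}.

The main difficulty is sufficiency, because the eigenvalues off the unit circle
are subject to no condition at all. The fibre $N$ is usually not elliptic, and
no map from a torus is available (Remark \ref{rem:torus}). In section
\ref{sec:models} we reduce the problem to a system of equations for differential
forms. This is a version of the shadowing principle of Manin \cite{Ma2}, whose
scheme of proof we follow. The existing versions require a simply connected or
nilpotent target \cite{Ma2,Ha}. In section \ref{sec:construction} we solve the
system. Constant forms account for the part of the intersection form carried by
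$H_u$. The remaining part is a defect, which we carry to infinity along a tree
of thin tubes. Two ingredients here have precedents. Cubes separated by thin
layers at all scales appear in \cite{BGM}, and the distortion of homotopy
classes by a monodromy with unbounded powers is studied in \cite{Ma1}. We also
need to coil the tubes, in order to control the derivative in the direction of
the circle.

Section \ref{sec:examples} contains explicit examples. We do not settle the case
of infinitely generated $\pi_2$, and we do not know whether the new elliptic
manifolds are quasiregularly elliptic.

\section{Minimal models and ellipticity}\label{sec:prelim}

This section collects the results that we quote and fixes the notation.
Manifolds are connected, and $I=[0,1]$. The letters $C,C'$ denote constants
which may change from line to line.

We use Whitney's \emph{flat forms}, that is, locally bounded measurable forms
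with locally bounded differential \cite{Wh,GKS}; see \cite[\S2]{BM} for a
summary. They form a differential algebra $\Omega_\flat$ which computes the usual
absolute and relative cohomology. They pull back under Lipschitz maps, restrict
to subpolyhedra, can be glued when their restrictions agree, and satisfy Stokes'
theorem. On a fixed compact polyhedral pair, an exact form $\omega$ has a
primitive of norm at most $C\|\omega\|_\infty$. The wedge product is continuous
for the weak$^*$ convergence of bounded sequences of closed forms.

Let $\cM=(\bigwedge E,d)$ be a minimal algebra, with $E$ finite-dimensional and
concentrated in degrees $\geq2$. A homotopy of homomorphisms
$\cM\to\Omega_\flat(Z)$ is a homomorphism $\cM\to\Omega_\flat(Z\x I)$. Let $B$ be
a $(q+1)$-ball and $\psi\colon\cM\to\Omega_\flat(\partial B)$. One can extend
$\psi$ over $B$ on the generators of degree less than $q$, and set
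$$
o(\psi)(e)=\int_{\partial B}\psi(e)-\int_B\psi(de),\qquad e\in E^q .
$$
The following is classical obstruction theory \cite{Su,GM}. The bounds hold
because each generator is extended by taking one primitive on $(B,\partial B)$;
compare \cite[\S3]{Ma2}.

\begin{proposition}\label{prop:balls}
The element $o(\psi)\in(E^q)^*$ depends only on the homotopy class of $\psi$,
and is additive when spheres are glued along discs. It vanishes if and only if
$\psi$ extends over $B$. If $\psi$ is bounded by $C$ on the generators, then
$o(\psi)$, and a suitable extension when $o(\psi)=0$, are bounded by a constant
$C'(C,\cM,B)$.

Suppose that $\rho\colon\cM\to\Omega(N)$ is a minimal model up to degree $k$ of
a simply connected manifold of finite type. For $q\leq k$, the map
$g\mapsto o(g^*\rho)$ is a homomorphism $\pi_q(N)\to(E^q)^*$ with finite kernel,
whose image is a lattice.
\end{proposition}

Ellipticity is preserved by products, and a finite cover of $M$ is elliptic if
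and only if $M$ is \cite{MP}. We also need two theorems.

\begin{theorem}[{\cite[Theorem 1.3]{MP}}]\label{thm:MP}
A closed elliptic manifold has virtually abelian fundamental group.
\end{theorem}

\begin{theorem}[{\cite[Theorems C and C$'$]{BGM}}]\label{thm:BGM}
A closed, simply connected, formal $n$-manifold is elliptic if and only if its
real cohomology algebra embeds in $\bigwedge\R^n$.
\end{theorem}

The next lemma allows us to treat manifolds which are not known to fibre.

\begin{lemma}\label{lem:PD}
Let $M$ be a closed oriented $(2p+1)$-manifold with $\pi_1(M)=\Z^b$ and
universal cover $\wM$. If $H_j(\wM;\Z)$ is finitely generated for $j\leq p$, then
$\wM$ is homotopy equivalent to a finite Poincar\'e complex of dimension
$2p+1-b$.
\end{lemma}

\begin{proof}
Put $\Lambda=\Z[\Z^b]$. If a $\Lambda$-module $A$ is finitely generated over
$\Z$, then so is $\Lambda/\mathrm{Ann}(A)$, and hence so is each
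$\Ext^i_\Lambda(A,\Lambda)$. The universal coefficient spectral sequence shows
that $H_{2p+1-j}(\wM;\Z)\cong H^j(M;\Lambda)$ is finitely generated for
$j\leq p$. So $\wM$ has the homotopy type of a finite complex. In a fibration of
finite complexes, the total space is a Poincar\'e complex if and only if the base
and the fibre are, and the dimensions add up \cite{Go}. We apply this to
$\wM\to M\to T^b$.
\end{proof}

\begin{definition}\label{def:type}
Let $p\geq2$. A \emph{homotopy mapping torus of type $p$} is a closed oriented
manifold $M$ of dimension $n=2p+1$ with $\pi_1(M)=\Z$, such that $\wM$ is
$(p-1)$-connected and $\pi_p(M)$ is finitely generated.
\end{definition}

The mapping tori $N_\varphi$ of the introduction are of this kind, with
$\wM=N\x\R$. In general, let $T$ generate the deck group, choose a smooth
function $t\colon\wM\to\R$ with $t\circ T=t+1$, and put $\tau=[dt]\in H^1(M;\R)$.
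By Lemma \ref{lem:PD}, the cohomology of $\wM$ lies in degrees $0$, $p$ and $2p$.
Its fundamental class is represented by a regular level set of $t$ \cite{Mi}. We
write
$$
H=H^p(\wM;\R),\qquad \Phi=T^*\colon H\to H,
$$
and denote by $Q$ the intersection form on $H$. It is non-degenerate and
$\Phi$-invariant. As before, $H_u\subset H$ is the part on which the eigenvalues
of $\Phi$ have modulus one.

\begin{definition}\label{def:admissible}
The monodromy $\Phi$ is \emph{admissible} if it is diagonalizable on
$H_u\otimes\C$ and there is a linear map $\iota\colon H_u\to\bigwedge^p\R^{2p}$
with
$$
\iota(h)\wedge\iota(h')=Q(h,h')\,dx_1\wedge\dots\wedge dx_{2p}.
$$
\end{definition}

Since $Q$ is non-degenerate on $H_u$, such a map $\iota$ exists if and only if
$b^\pm(H_u)\leq\frac12\binom{2p}{p}$ for $p$ even, or
$\dim H_u\leq\binom{2p}{p}$ for $p$ odd.

\section{Twisted cohomology of mapping tori}\label{sec:twisted}

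In this section we prove that admissibility is necessary. We begin with the Wang
sequence, in the form used in \cite[\S4]{BFM} but with coefficients. Let $W$ be a
finite-dimensional vector space with an automorphism $A$. We denote by $H^*(M;W)$
the cohomology of the \emph{equivariant} $W$-valued forms on $\wM$, those with
$T^*\omega=A\omega$.

\begin{lemma}\label{lem:wang}
There is an exact sequence
$$
0\to\coker_{k-1}\xrightarrow{\ \delta\ }H^k(M;W)\to\ker_k\to0,
$$
where $\ker_k$ and $\coker_k$ are the kernel and cokernel of $T^*-A$ on
$H^k(\wM)\otimes W$, and the second map is the pull-back to $\wM$. Up to sign,
multiplication by $\tau$ is the pull-back followed by $\delta$. In particular
$\tau$ annihilates the image of $\delta$.
\end{lemma}

\begin{proof}
Let $\chi$ be a smooth function of $t$ which is $0$ for $t\leq0$ and $1$ for
$t\geq1$. The operator $T^*-A$ is surjective on $\Omega(\wM)\otimes W$: one
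splits a form by means of $\chi$ and sums two locally finite geometric series.
Its kernel consists of the equivariant forms. This gives the sequence, with
$$
\delta[\omega]=\pm\Big[\sum_{i\in\Z}A^{-i}(T^i)^*(d\chi\wedge\omega)\Big].
$$
If $\omega$ is equivariant, the sum is the product of $\omega$ with the
invariant form $\sum_i(T^i)^*d\chi$, which represents $\tau$.
\end{proof}

Now let $M$ be any closed oriented $n$-manifold. For a character
$\zeta\colon\pi_1(M)\to U(1)$, let $H^*(M;\zeta)$ be the cohomology of the
complex forms on $\wM$ with $g^*\omega=\zeta(g)\omega$ for all $g\in\pi_1(M)$.
The sum
$$
\cH(M)=\bigoplus_\zeta H^*(M;\zeta)
$$
is a graded algebra with a complex conjugation. Poincar\'e duality pairs
$H^k(M;\zeta)$ perfectly with $H^{n-k}(M;\zeta^{-1})$, and $H^n(M;\zeta)=0$ for
$\zeta\neq1$.

\begin{theorem}\label{thm:obstruction}
If $M$ is elliptic, there is an injective homomorphism of graded algebras
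$\cH(M)\to\bigwedge\C^n$ which commutes with conjugation.
\end{theorem}

\begin{proof}
Lift a Lipschitz map of positive asymptotic degree to $f\colon\R^n\to\wM$. Choose
radii $R_i\to\infty$ which realize the upper limit, and put $f_i(x)=f(R_ix)$ on
the unit ball. Fix a countable group $\Gamma$ of characters, and let
$\cH_\Gamma\subset\cH(M)$ be the corresponding subalgebra. It has countable
dimension.

A form which transforms by a unitary character is bounded on $\wM$. So if
$\omega$ is such a closed $k$-form, the closed forms $R_i^{-k}f_i^*\omega$ are
uniformly bounded. If $\omega$ is exact in the twisted complex, they have
primitives of size $O(R_i^{-1})$, and so they tend weakly to zero. Along a
subsequence, the weak$^*$ limits therefore define a linear map from $\cH_\Gamma$
to the bounded forms on the ball. This map is multiplicative, commutes with
conjugation, and sends the volume class to a form with non-zero integral.

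Outside a null set, all the countably many resulting identities hold pointwise.
We evaluate at such a point where the volume class is not zero, and obtain a
homomorphism $\cH_\Gamma\to\bigwedge\C^n$. By Poincar\'e duality every non-zero
homogeneous element of $\cH_\Gamma$ divides the volume class. So the homomorphism
is injective, and $\dim\cH_\Gamma\leq2^n$ for every $\Gamma$. Hence only finitely
many characters contribute to $\cH(M)$, and we take the group they generate as
$\Gamma$.
\end{proof}

\begin{proposition}\label{prop:necessary}
If a homotopy mapping torus of type $p$ is elliptic, its monodromy is admissible.
\end{proposition}

\begin{proof}
We identify a character with its value $\zeta$ on $T$. By Lemma \ref{lem:wang},
$$
H^p(M;\zeta)=\ker(\Phi-\zeta),\qquad H^{p+1}(M;\zeta)=\coker(\Phi-\zeta).
$$
Multiplication by $\tau$ is, up to sign, the natural map from the first space to
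the second, and it annihilates the second. Under the embedding of Theorem
\ref{thm:obstruction}, $\tau$ goes to a real $1$-form $e\neq0$.

Suppose that $\Phi$ has a Jordan block of size at least two at $\zeta\in U(1)$.
Take $0\neq h\in\ker(\Phi-\zeta)\cap\im(\Phi-\zeta)$, so that $\tau h=0$. By
duality there is $\xi\in H^{p+1}(M;\zeta^{-1})$ with $h\xi\neq0$, and
$\tau\xi=0$. An element of the exterior algebra which is annihilated by $e$ is a
multiple of $e$. Thus the images of $h$ and $\xi$ have product zero, which is a
contradiction.

It follows that the real part of $\cH^p(M)$ is $H_u$. For $h,h'\in H_u$, the
class $\tau hh'$ is $Q(h,h')$ times a fixed generator of $H^n(M;\R)$. Restricting
the images of these classes to the hyperplane $\ker e$, with suitable linear
coordinates, gives $\iota$.
\end{proof}

\begin{remark}
For $\zeta=1$, the class $h$ above is the one for which \cite{BFM} consider the
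Massey product $\langle\tau,\tau,h\rangle$. The characters of finite order in
Theorem \ref{thm:obstruction} are accounted for by finite covers. The new
information comes from those of infinite order.
\end{remark}

\section{From minimal models to Lipschitz maps}\label{sec:models}

In this section $M$ is a homotopy mapping torus of type $p$ with $H\neq0$. Let
$S^2H$ and $S^3H$ be the graded symmetric powers of $H$. We regard $Q$ as a
linear form on $S^2H$. For $p=2$, let $Y$ be the kernel of the multiplication
$H\otimes S^2H\to S^3H$.

Define $\cM=(\bigwedge E,d)$ by
$$
E^p=H,\qquad E^{2p-1}=\ker Q\subset S^2H,\qquad
E^4=Y\cap(H\otimes\ker Q)\quad\text{(only for $p=2$)}.
$$
The differential is zero on $E^p$. On the other generators it is given by the
inclusions $E^{2p-1}\subset S^2E^p$ and $E^4\subset E^2\otimes E^3$. The
cohomology of $\cM$ agrees with that of $\wM$ up to degree $2p$ and vanishes in
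degree $2p+1$. The monodromy $\Phi$ acts on $\cM$ by automorphisms.

\begin{proposition}\label{prop:model}
There is a homomorphism $\rho\colon\cM\to\Omega(\wM)$ with $T^*\rho=\rho\Phi$
which is a minimal model up to degree $2p$.
\end{proposition}

\begin{proof}
We use Lemma \ref{lem:wang} with $W$ dual to a space of generators. The identity
of $H$ is an invariant element of $H^p(\wM)\otimes H^*$. It lifts to an
equivariant closed form, which defines $\rho$ on $E^p$. The obstruction to
defining $\rho$ on $E^{2p-1}$ lies in $H^{2p}(M;(E^{2p-1})^*)$. This group
injects into $H^{2p}(\wM)\otimes(E^{2p-1})^*$, where the obstruction is the
restriction of $Q$ to $\ker Q$. So it vanishes.

Let $p=2$. The last obstruction lies in $H^5(M;(E^4)^*)$, which is the image of
$H^4(\wM)\otimes(E^4)^*$ under $\delta$. We may change $\rho$ on $E^3$ by a form
representing $\delta(w)$, for any $w\in H\otimes(E^3)^*$. Up to sign, this adds
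to the obstruction the class $\delta(w')$, where $w'$ is the image of $w$ under
$$
H\otimes(E^3)^*\xrightarrow{\ Q\ }(H\otimes E^3)^*\longrightarrow(E^4)^* .
$$
This map is surjective, so the obstruction can be removed.
\end{proof}

By the real Jordan decomposition, $\Phi=\Phi_e\exp\Theta$, where the factors
commute, the powers of $\Phi_e$ are bounded, and $\Theta$ has real eigenvalues.
The group $\exp(\R\Theta)$ preserves $Q$ and acts on $S^2H$ and $Y$. If $\Phi$ is
admissible, then $\Theta=0$ on $H_u$.

\begin{definition}\label{def:field}
A \emph{field} on a polyhedron of dimension at most $n$ consists of a locally
Lipschitz function $u$, a closed flat $2p$-form $\nu$, and linear maps
$$
\alpha\colon H\to\Omega^p_\flat,\qquad
\beta\colon S^2H\to\Omega_\flat^{2p-1},\qquad
\gamma\colon Y\to\Omega_\flat^4
$$
such that, with $\alpha$ extended multiplicatively to $S^2H$,
\begin{equation}\label{eq:field}
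d\alpha(h)=0,\qquad d\beta(\sigma)=\alpha(\sigma)-Q(\sigma)\nu,\qquad
d\gamma\Big(\sum_i h_i\otimes\sigma_i\Big)=\sum_i\alpha(h_i)\wedge\beta(\sigma_i).
\end{equation}
The map $\gamma$ and the last equation are present only for $p=2$. The field is
\emph{$C$-bounded} if $du$, $\nu$, $\alpha\circ e^{-u\Theta}$,
$\beta\circ e^{-u\Theta}$ and $\gamma\circ e^{-u\Theta}$ have norm at most $C$
almost everywhere.
\end{definition}

\begin{theorem}\label{thm:shadow}
Suppose that there is a bounded field on $\R^n$ with
$\big|\int_{B_R}du\wedge\nu\big|\geq cR^n$ for some $c>0$ and all large $R$. Then
$M$ is elliptic.
\end{theorem}

\begin{proof}
Restricting $\alpha,\beta,\gamma$ to the generators gives a homomorphism
$\psi\colon\cM\to\Omega_\flat(\R^n)$. Fix a periodic triangulation of $\R^n$. A
\emph{lift} is a pair $(f,\Psi)$, where $f\colon\R^n\to\wM$ is locally Lipschitz
and $\Psi$ is a homotopy from $\psi$ to $f^*\rho$. A lift with $f$ constant is
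obtained by contracting $\R^n$. A homotopy of lifts over a subcomplex extends to
all of $\R^n$. Indeed, we first extend the homotopy of $f$, and then that of
$\Psi$ by pulling back along a piecewise linear retraction.

For a simplex $\Delta$, choose an integer $k$ within distance $1$ of a value of
$u$ on $\Delta$. We \emph{normalize} over $\Delta$ by replacing $f,\Psi,\psi$
with $T^{-k}f$, $\Psi\Phi^{-k}$, $\psi\Phi^{-k}$. After this, $\psi|_\Delta$ is
bounded independently of $\Delta$. We call the lift $C$-bounded over $\Delta$ if,
after normalization, $\Lip f$, $|t\circ f|$ and the values of $\Psi$ on the
generators are at most $C$. The integers $k$ of a simplex and of its faces differ
by a bounded amount.

We make the lift uniformly bounded over the $q$-skeleton, by induction on
$q\leq n-1$. For $q=0$ we only have to move the images of the vertices. Let
$\Delta$ be a $q$-simplex, over whose boundary the lift is $C$-bounded, and
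normalize over $\Delta$. All the homotopies below are relative to
$\partial\Delta$, and all the bounds are independent of $\Delta$.

First we bound $f$. The $C$-Lipschitz maps $\partial\Delta\to t^{-1}[-C,C]$ form
a compact set, and nearby maps are joined by short geodesics. So the
null-homotopic map $f|_{\partial\Delta}$ has an extension $f_0$ to $\Delta$ with
bounded Lipschitz constant. Consider the homomorphism on $\partial(\Delta\x I)$
which is given by $\psi$, by $\Psi|_{\partial\Delta\x I}$ and by $f_0^*\rho$. It
is bounded, so its invariant $o$ is bounded. With $f$ in place of $f_0$, the
invariant would be zero. By Proposition \ref{prop:balls}, the class of
$f\cup f_0$ lies in a fixed finite subset of $\pi_q(\wM)$. Adding to $f_0$ one of
finitely many fixed spheres, we may assume that $f_0$ is homotopic to
$f|_\Delta$. We deform the lift so that $f|_\Delta=f_0$.

Next we bound $\Psi$. It is now bounded on $\partial(\Delta\x I)$, and it extends
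to $\Delta\x I$. By Proposition \ref{prop:balls} there is a bounded extension
$\Psi_0$. The difference $o(\Psi\cup\Psi_0)\in(E^{q+1})^*$ is the sum of a
bounded element and of the image of a class $g\in\pi_{q+1}(\wM)$. (For $q+1=n$
the space $E^{q+1}$ is zero.) We remove the bounded element by adding bounded
forms of top degree to the values of $\Psi_0$ on $E^{q+1}$. We then take a
homotopy from $f|_\Delta$ to itself which represents $g$, with the appropriate
sign. Together with $\Psi$, $\Psi_0$ and the constant homotopies, it defines a
homomorphism on $\partial(\Delta\x I\x I)$ with $o=0$. An extension of this
homomorphism is a homotopy of lifts from $(f,\Psi)$ to $(f,\Psi_0)$. This
completes the induction.

Finally, on each $n$-simplex we replace $f$ by an extension of its boundary
values with bounded Lipschitz constant. We obtain a Lipschitz map
$f\colon\R^n\to\wM$ with $|t\circ f-u|\leq C$, and a uniformly bounded homotopy
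$\Psi$ over the $(n-1)$-skeleton.

It remains to compute the degree. A multiple $\sigma_0\in S^2H$ of the tensor
dual to $Q$ is invariant under $\Phi$ and $\exp(\R\Theta)$, and satisfies
$Q(\sigma_0)=1$. The form $\Omega=dt\wedge\rho(\sigma_0)$ descends to $M$, where
it has non-zero integral. By invariance, the forms $\beta(\sigma_0)$ and
$\Psi(\sigma_0)$ are bounded without normalization. Integrating $\Psi(\sigma_0)$
over $I$ and using \eqref{eq:field}, we get $f^*\rho(\sigma_0)=\nu+d\eta$ on the
$(n-1)$-skeleton, with $\eta$ bounded. Let $U$ be the union of the $n$-simplices
contained in $B_R$. Modulo $O(R^{n-1})$, Stokes' theorem gives
$$
\int_{B_R}f^*\Omega\equiv\int_{\partial U}(t\circ f)\,f^*\rho(\sigma_0)
\equiv\int_{\partial U}u\,(\nu+d\eta)\equiv\int_{\partial U}u\,\nu
\equiv\int_{B_R}du\wedge\nu .
$$
The volume form of $M$ differs from a non-zero multiple of $\Omega$ by an exact
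form. Hence the projection of $f$ to $M$, composed with a reflection of $\R^n$ if
necessary, has positive asymptotic degree.
\end{proof}

\section{Construction of bounded fields}\label{sec:construction}

We keep the notation of section \ref{sec:models}, and assume that $\Phi$ is
admissible. Put $m=2p-1\geq3$. The last coordinate of $\R^n=\R^{2p}\x\R$ is
denoted by $z$.

Let $H_+$ and $H_-$ be the parts of $H$ on which $\Theta$ has positive and
negative eigenvalues. They are isotropic, dual to each other, and orthogonal to
$H_u$. Split $H_+$ into Jordan blocks $H_{i,+}$ of $\Theta$, split $H_-$ dually,
and put $H_i=H_{i,+}\oplus H_{i,-}$. The decomposition
$H=H_u\oplus\bigoplus_iH_i$ is orthogonal. So
\begin{equation}\label{eq:split}
Q=Q_u+\sum_iQ_i ,
\end{equation}
where each term is a linear form on $S^2H$ which is invariant under
$\exp(\R\Theta)$. Constant forms will account for $Q_u$. The terms $Q_i$ are
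handled by means of an auxiliary complex.

Fix $d\geq1$, and let $X$ be obtained from $S^1\vee S^p_+\vee S^p_-$ by attaching
two $(p+1)$-cells along
$$
(T-2)^d\,[S^p_+]\qquad\text{and}\qquad(T^{-1}-2)^d\,[S^p_-].
$$
Here $T$ is again the generator of the deck group. We take $X$ to be a
polyhedron, with piecewise linear characteristic maps defined on cubes. The
universal cover $\wX$ has an equivariant height function $t$, which identifies
the preimage of $S^1$ with $\R$. We call this preimage the \emph{axis}.

Rationally, $\wX$ is a wedge of $2d$ spheres of dimension $p$. We have
$H'=H^p(\wX;\R)=H'_+\oplus H'_-$, where $T^*$ acts on the two summands by single
Jordan blocks with eigenvalues $2$ and $1/2$.

\begin{lemma}\label{lem:selfmap}
For each $k\geq d$ there is a map $r\colon X\to X$, equal to the identity on
$S^1$, which induces multiplication by $2^k$ on $H_p(\wX)$ and satisfies
$$
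\Lip(r^j)\leq C_k\,(Ck^{d+1})^j\qquad\text{for all }j\geq0,
$$
with $C$ independent of $k$.
\end{lemma}

\begin{proof}
Expanding $2^k=(T+(2-T))^k$, we see that the polynomial
$$
P(T)=\sum_{i<d}\binom{k}{i}T^{k-i}(2-T)^i
$$
is congruent to $2^k$ modulo $(T-2)^d$. It is a sum of $s\leq Ck^d$ monomials
$\pm T^i$ with $0\leq i\leq k$. Define $r$ on $S^p_\pm$ as the corresponding sum
of $s$ copies of $S^p_\pm$, joined to the base point by paths of length at most
$k$ in $S^1$. It represents $P(T^{\pm1})[S^p_\pm]$, and its Lipschitz constant on
the $p$-skeleton $X^{(p)}$ is at most $Csk$.

By the relative Hurewicz theorem, $r$ extends over each $(p+1)$-cell $e_\pm$ with
chain map $P(T^{\pm1})e_\pm$. We may take the extension in the following form. On
$s$ disjoint cubes of side at least $1/(Cs)$ it is a similarity followed by the
characteristic map of $e_\pm$. On the complement of these cubes it is some
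Lipschitz map into $X^{(p)}$, whose constant may depend on $k$ in any way.

Let $L_j$ be the Lipschitz constant of $r^j$ on the characteristic cubes of the
cells $e_\pm$. Since $r$ preserves $X^{(p)}$,
$$
L_j\leq\max\big(Cs\,L_{j-1},\ C_k(Csk)^{j-1}\big).
$$
The estimate follows.
\end{proof}

We now choose $k$ once and for all. It is a multiple of $p$, so large that for
all the dimensions $d=\dim H_{i,+}$ we have $\Lip(r^j)\leq C_kD^j$, with an
integer $D\geq2$ such that
\begin{equation}\label{eq:mu}
\mu:=D^3<\lambda:=2^{k/p}.
\end{equation}
This is possible because $D$ need only grow polynomially in $k$. From now on the
constants may depend on $k$, but never on $j$. We also denote by $r$ its lift to
$\wX$ which fixes the axis.

Consider the maps $F\colon I^m\x\R\to\wX$ with $F(x,z+1)=TF(x,z)$, such that
$F(x,z)$ is the point $z$ of the axis for $x\in\partial I^m$. Their homotopy
classes form an abelian group $\cG$. Choose $\lambda^{2p}$ disjoint intervals in
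$I$, and let $R_l\subset I^m$ be the boxes on which $x_3$ lies in these
intervals. We write $\Sigma F$ for the map which is a copy of $F$ over each $R_l$
and equals $z$ elsewhere. Its class is $\lambda^{2p}[F]$.

There are isomorphisms $\pi_m(\wX)\otimes\R\cong(S^2H')^*$, compatible with $T$,
given by Whitehead's integral formula. Thus the map $F(\cdot,0)$ determines a
bilinear form $w(F)$ on $H'$.

\begin{lemma}\label{lem:loop}
There is a Lipschitz map $g$ as above such that $r\circ g$ is homotopic to
$\Sigma g$, and $w(g)$ is a $T$-invariant form which vanishes on $H'_+$ and on
$H'_-$ and pairs them perfectly.
\end{lemma}

\begin{proof}
Restriction to $z=0$ gives an exact sequence
$$
0\to\coker\big(T-1\,|\,\pi_{2p}(\wX)\big)\to\cG\to
\ker\big(T-1\,|\,\pi_{2p-1}(\wX)\big)\to0 .
$$
The space $\pi_{2p}(\wX)\otimes\Q$ is zero for $p\geq3$. For $p=2$ it is spanned
by triple Whitehead products, so the eigenvalues of $T$ are among $2^{\pm1}$ and
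$2^{\pm3}$. In both cases the cokernel is a torsion group. Hence $\cG\otimes\Q$
is the space of invariant rational elements of $(S^2H')^*$, and $r$ acts on it by
$2^{2k}=\lambda^{2p}$.

The representations $H'_+$ and $H'_-$ are dual over $\Q$, so there is a rational
form as in the statement. A multiple of it comes from some $g_0\in\cG$. The
element $r_*g_0-\lambda^{2p}g_0$ has finite order, and we take for $g$ a further
multiple of $g_0$.
\end{proof}

The maps $r^j\circ g$ represent $\lambda^{2pj}[g]$ and have Lipschitz constant
$O(D^j)$. We will be able to stretch the variables $x$, but not the variable $z$.
The next lemma serves to trade the derivative in $z$ for derivatives in $x$.

\begin{lemma}\label{lem:coil}
There is a piecewise linear map $c=(c',c'')\colon I\x\R\to I\x\R$ which is the
identity on $\partial I\x\R$, commutes with $z\mapsto z+1$, and has the following
property. Each line $\{x\}\x\R$ is divided into segments, on each of which either
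$c''$ is constant, or $c'$ is constant and equal to $0$ or $1$.
\end{lemma}

\begin{proof}
Let $\omega(z)$ be the $1$-periodic zigzag function with minimum $1/4$ at the
integers and maximum $3/4$ at the half-integers. Consider the band
$|x-\omega(z)|\leq1/40$. Let $c'$ be $0$ to the left of the band, $1$ to the
right of it, and $\frac12+20(x-\omega(z))$ on it.

The part of the band with $x\leq2/5$ has one component around each level
$z=i\in\Z$, and there we put $c''=i$. The part with $x\geq3/5$ has one component
around each level $z=i+\frac12$, and there we put $c''=i+\frac12$. The rest of
the band consists of disjoint parallelograms. On each of them we interpolate by
an affine function of $x$ alone. Finally, we extend $c''$ to the strip so that
$c''-z$ is periodic and vanishes on the boundary.
\end{proof}

We say that a field is \emph{trivial} on a set if $u=z$ there and all its forms
vanish.

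\begin{proposition}\label{prop:tubes}
Let $\varepsilon=\pm1$. There are fields $W_j$ on $I^m\x\R$ and $J_j$ on
$I^m\x I\x\R$, for $j\geq0$, with $\nu=0$ and with the following properties.
\begin{enumerate}
\item $J_j$ is trivial over $\partial I^m\x I$, and equals $W_j$ over
$I^m\x\{1\}$.
\item For $j\geq1$, the restriction of $J_j$ over $I^m\x\{0\}$ is a copy of
$W_{j-1}$ over each box $R_l$, and is trivial elsewhere.
\item Over $I^m\x\{0\}$, the field $J_0$ has $u=z$, $\alpha=\gamma=0$ and
$\beta=\sum_iQ_i\,\xi_i$. Here each $\xi_i$ is an $m$-form with compact support
in the interior of $I^m$ and with integral $\varepsilon$.
\item After dilating $I^m\x I$ by the factor $\mu^j$, the field $J_j$ is
$C$-bounded, with $C$ independent of $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
It is enough to treat one summand $H_i$, with all the forms factoring through the
projection $H\to H_i$. The fields for the different summands are then placed side
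by side along the coordinate $x_1$. Take the complex $X$ with $d=\dim H_{i,+}$.
We may rescale $z$ and $u$ by a positive constant, and $\Theta$ by its inverse.
So we assume that $\exp\Theta$ has the eigenvalue $2$ on $H_{i,+}$.

Choose an isomorphism $H_{i,+}\to H'_+$ which carries $\exp\Theta$ to $T^*$.
Extend it by duality to an isomorphism $H_i\to H'$ which carries $Q_i$ to
$\pm w(g)$, with a sign to be fixed at the end. This also carries $\exp\Theta$ to
$T^*$, and we use it to identify $H_i$ with $H'$. As in Proposition
\ref{prop:model}, there is a linear map $\alpha_X\colon H'\to\Omega^p_\flat(\wX)$
which sends each class to a closed representative and commutes with $T^*$.

Since $\dim\wX=p+1<2p$, all products of the forms $\alpha_X(h)$ vanish.
Therefore any Lipschitz map $F$ to $\wX$ gives a field
\begin{equation}\label{eq:pullback}
u=t\circ F,\qquad\alpha=F^*\alpha_X,\qquad\beta=\gamma=\nu=0 .
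\end{equation}
By equivariance, this field is bounded in terms of $\Lip F$. The form $\alpha$
vanishes where $F$ takes values in the axis. There we are free to change $u$.

\smallskip
\emph{The maps.}
Put $F_j=r^j\circ g$, and fix a Lipschitz homotopy $G$ from $F_1$ to $\Sigma g$.
Then $r^{j-1}\circ G$ is a homotopy from $F_j$ to $\Sigma F_{j-1}$, with
Lipschitz constant at most $CD^j$. We may assume that $g$ and $G$ are equal to
$z$ whenever some coordinate of $x$ lies outside the interior of an interval
$I_\delta=[\delta,1-\delta]$.

Transfer the map $c$ of Lemma \ref{lem:coil} to $I_\delta\x\R$, extend it by the
identity to $I\x\R$, and conjugate it by the dilation $z\mapsto D^jz$. Let $c_j$
be the resulting self-map of $I^m\x\R$, acting on the variables $(x_1,z)$ if $j$
is odd and on $(x_2,z)$ if $j$ is even. We call $x_1$, respectively $x_2$, the
\emph{active variable} of $c_j$. For $s\in I$ put
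$c_j^s=(1-s)\,\mathrm{id}+s\,c_j$. The map $c_j^s$ has Lipschitz constant at most
$CD^j$ in $(x,s,z)$. The $z$-derivative of its active component is at most
$CD^{-j}$, and that of its $z$-component is at most $C$.

Write $\Lip_z$ for the Lipschitz constant in the variable $z$. Suppose that a map
$F$ has Lipschitz constant at most $CD^j$ in the active variable of $c_j$.
Estimating along the lines $\{x\}\x\R$, we obtain two facts.
\begin{itemize}
\item[(a)] If $\Lip_zF\leq C$ wherever the active variable is outside the
interior of $I_\delta$, then $\Lip_z(F\circ c_j)\leq C'$. This uses the property
in Lemma \ref{lem:coil}.
\item[(b)] If $\Lip_zF\leq C$ everywhere, then $\Lip_z(F\circ c^s_j)\leq C'$ for
all $s$.
\end{itemize}

For $j\geq1$ we join $F_j\circ c_j$ to
$(\Sigma F_{j-1})\circ c_{j-1}$ by the three successive homotopies
$$
r^{j-1}\circ G_s\circ c_j,\qquad
(\Sigma F_{j-1})\circ c_{j-1}^s\circ c_j,\qquad
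(\Sigma F_{j-1})\circ c_{j-1}\circ c_j^{1-s}.
$$
The first one has $\Lip_z\leq C$ by (a). The map $c^s_{j-1}$ does not involve the
active variable of $c_j$. So $(\Sigma F_{j-1})\circ c^s_{j-1}$ has Lipschitz
constant at most $CD^j$ in that variable. When that variable is outside the
interior of $I_\delta$, this map is the $z$-component of $c^s_{j-1}$, with values
in the axis. Thus (a) applies to the second homotopy too. For the third one, we
apply (a) with index $j-1$ and then (b).

The total homotopy $F$ therefore has $\Lip_zF\leq C$. Its Lipschitz constant in
$(x,s)$ is at most $CD^{3j}=C\mu^j$. It takes values in the axis for
$x\notin I_\delta^m$, and $|t\circ F-z|\leq C\mu^j$.

\smallskip
\emph{The fields $W_j$, and $J_j$ for $j\geq1$.}
Fix a Lipschitz function $\chi\colon I^m\to I$ which is $1$ on $I_\delta^m$ and
$0$ on $\partial I^m$. In \eqref{eq:pullback} we replace $u$ by
$$
u=z+\chi\cdot(t\circ F-z).
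$$
Applied to $F_j\circ c_j$, this defines $W_j$. Applied to the homotopy above, it
gives a field which starts at $W_j$. Its final map $(\Sigma F_{j-1})\circ c_{j-1}$
is a copy of $F_{j-1}\circ c_{j-1}$ over each $R_l$, and lies in the axis
elsewhere.

We append one more homotopy, in which this map is constant and $\chi$ is changed
linearly into the function $\Sigma\chi$. The latter is a copy of $\chi$ on each
$R_l$ and is zero elsewhere. Both functions equal $1$ on the support of $\alpha$.
After reversing and rescaling the parameter, we have a field $J_j$ satisfying (1)
and (2). The estimates for $F$ give (4).

\smallskip
\emph{The field $J_0$.}
The field $W_0$ is equivariant under $z\mapsto z+1$. So we regard its forms as
forms on $I^m\x S^1$ with twisted coefficients. Since $p<m$, the relative
cohomology of $(I^m,\partial I^m)\x S^1$ vanishes in degree $p$. Hence the form
$\alpha$ of $W_0$ equals $d\theta$, with $\theta$ equivariant and zero on the
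boundary. On $B=I^m\x I\x S^1$, with coordinate $s\in I$, put $\alpha=d(s\theta)$.
Let $u$ interpolate linearly between $z$ and the function $u$ of $W_0$.

For any coefficients $W$ we have $H^q(B,\partial B;W)=H^{q-2p}(S^1;W)$. We look
for $\beta$ with $d\beta(\sigma)=\alpha(\sigma)$, equal to $Q_i\xi_i$ at $s=0$ and
to zero on the rest of $\partial B$. The obstruction lies in
$H^0(S^1;(S^2H')^*)$, so it can be computed on the slice $z=0$. There
$$
\int_{I^m\x I}\alpha(hh')=\pm\int_{I^m}\theta(h)\wedge d\theta(h'),
$$
which is Whitehead's integral for a map homotopic to $g(\cdot,0)$. The
obstruction is thus $\pm w(g)\pm\varepsilon Q_i$. It vanishes for the right
choice of the sign left open above.

For $p=2$, the obstruction to finding $\gamma$ with zero boundary values lies in
$H^1(S^1;W)$, where $W$ is dual to a subspace of $H'\otimes S^2H'$. The
eigenvalues of $T$ on $W$ are odd powers of $2$, so this group is zero. The
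resulting field $J_0$ is equivariant, and hence bounded.
\end{proof}

\begin{theorem}\label{thm:main}
A homotopy mapping torus of type $p\geq2$ is elliptic if and only if its
monodromy is admissible.
\end{theorem}

\begin{proof}
Necessity is Proposition \ref{prop:necessary}. If $H=0$, then $M$ is homotopy
equivalent to $S^1\x S^{2p}$, which is elliptic. So assume that $H\neq0$ and that
$\Phi$ is admissible. We construct a field as in Theorem \ref{thm:shadow}.

\smallskip
\emph{The grid.}
Let $I_0=[0,3]$, and call $[0,1]$ and $[2,3]$ its \emph{plateaus}. For $j\geq1$,
let $I_j=[0,\ell_j]$ consist of $\lambda$ copies of $I_{j-1}$, alternating with
$\lambda+1$ \emph{new plateaus} of length $\mu^j$. Thus $I_j$ begins and ends
with a new plateau. By \eqref{eq:mu},
$$
3\mu^j\leq\ell_j=\lambda\ell_{j-1}+(\lambda+1)\mu^j\leq C\lambda^j .
$$
Let $\kappa\colon I_j\to[0,\lambda^j]$ have slope $0$ on all the plateaus, old
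and new, and slope $1$ elsewhere. We use the same letter for the product map on
the cube $K_j=I_j^{2p}$. This cube contains $\lambda^{2p}$ disjoint copies of
$K_{j-1}$. Its \emph{exit} is the box
$$
O_j=\{0\}\x[\mu^j/3,\,2\mu^j/3]^m\subset\partial K_j .
$$

Extend $\iota$ by zero on the summands $H_i$. On $K_j\x\R$ put
$$
\alpha_0=\kappa^*\iota,\qquad\nu=\kappa^*(dx_1\wedge\dots\wedge dx_{2p}).
$$
Then $\alpha_0(\sigma)=Q_u(\sigma)\nu$. The form $\nu$ vanishes where some
coordinate lies in a plateau. The forms $\alpha_0(h)$ vanish where at least
$2p-1$ coordinates do so. Both $\alpha_0$ and the forms $Q_i$ are invariant under
$\exp(\R\Theta)$.

We construct inductively a field on $K_j\x\R$ with this $\nu$ and with
$\alpha=\alpha_0+\alpha'$. We require that over $\partial K_j$ the data
$(u,\alpha',\beta,\gamma)$ be a copy of $W_j$ on the exit and trivial elsewhere.

\smallskip
\emph{The first cube.}
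On $Z_0=[0,\frac12]\x[\frac13,\frac23]^m\subset K_0$ we have $\alpha_0=0$ and
$\nu=0$. Over $Z_0$ we place $J_0$, with its end $W_0$ on the exit. The closure
of $K_0\setminus Z_0$ is a ball, over which $\nu$ has integral $1$. So for the
right sign $\varepsilon$ there are $m$-forms $\xi_i'$ on this ball with
$d\xi_i'=-\nu$, equal to $\xi_i$ on the face $x_1=\frac12$ of $Z_0$ and to zero on
the rest of the boundary. Over this ball we put
$$
u=z,\qquad\alpha'=0,\qquad\beta=\sum_iQ_i\,\xi_i',\qquad\gamma=0 .
$$
The second equation in \eqref{eq:field} follows from \eqref{eq:split}. For $p=2$
the third one holds because its right-hand side is a $5$-form pulled back from
$\R^4$.

\smallskip
\emph{The inductive step.}
Over each copy of $K_{j-1}$ we use the field already constructed. Let
$Z_j\subset K_j$ be the set of points which are not interior to any copy, and for
which at least $2p-1$ coordinates lie in a new plateau or in one of the two end
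plateaus of a copy of $I_{j-1}$. Both $\alpha_0$ and $\nu$ vanish over $Z_j$.

The exits of the copies and the exit $O_j$ can be joined by a tree in the
interior of $Z_j$. Indeed, from the exit of a copy we pass to the adjacent block
in which all the coordinates lie in new plateaus. These blocks are joined to each
other by changing one coordinate at a time, and $O_j$ lies on the boundary of one
of them.

For $j=1$, thicken such a tree to a piecewise linear ball $B_1\subset Z_1$ which
meets the copies and $\partial K_1$ exactly in the exits. By the disc theorem
there is a piecewise linear homeomorphism $B_1\to I^m\x I$ which takes $O_1$ to
$I^m\x\{1\}$, and the exits of the copies to the boxes $R_l\x\{0\}$, by the
standard affine maps. The orientations are compatible, because the outward normal
of $B_1$ is $-\partial_{x_1}$ on $O_1$ and $+\partial_{x_1}$ on the other exits.

For general $j$, map $I_j$ onto $I_1$ linearly on each new plateau, on each end
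plateau of a copy, and on the rest of each copy. The slopes are at most
$\mu^{1-j}$. The product map takes $Z_j$ to $Z_1$, and exits to exits by
similarities. Let $B_j$ be the preimage of $B_1$. We obtain a map
$B_j\to I^m\x I$ whose derivative is at most $C\mu^{-j}$.

Over $B_j$ we take the pull-back of $J_j$ by this map. On the rest of the
complement of the copies, we take $(u,\alpha',\beta,\gamma)$ to be trivial. The
equations \eqref{eq:field} hold there because $\nu=0$. The pieces fit together by
(1) and (2) of Proposition \ref{prop:tubes}. By (4), the new part of the field is
bounded by a constant independent of $j$. The fields on the copies have not been
changed, so the whole field on $K_j\x\R$ is bounded independently of $j$.

\smallskip
\emph{Conclusion.}
Identify each $K_{j-1}$ with one of its copies in $K_j$. The union of these cubes
is $\R^{2p}$, and we get a bounded field on $\R^n$. On the support of $\nu$ we
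have $u=z$, so $du\wedge\nu=dz\wedge\nu$ has constant sign. The cube $K_j$ has
side at most $C\lambda^j$, and $\int_{K_j}\nu=\lambda^{2pj}$. Hence
$\big|\int_{B_R}du\wedge\nu\big|\geq cR^n$ for all large $R$, and Theorem
\ref{thm:shadow} shows that $M$ is elliptic.
\end{proof}

\begin{corollary}\label{cor:hyperbolic}
Let $N$ be a closed $(p-1)$-connected $2p$-manifold, $p\geq2$, and let $\varphi$
be an orientation-preserving diffeomorphism of $N$. If $\varphi^*$ has no
eigenvalue of modulus one on $H^p(N;\R)$, then $N_\varphi$ is elliptic.
\end{corollary}

\begin{remark}\label{rem:torus}
If $\Phi$ has an eigenvalue $\zeta$ which is not a root of unity, there is no map
$T^n\to M$ of non-zero degree. Indeed, the volume class of $M$ is a product of
classes with coefficients in $\zeta$ and $\zeta^{-1}$. Such a map has image of
finite index in $\pi_1(M)$, so it pulls $\zeta$ back to a non-trivial character.
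The cohomology of a torus with coefficients in such a character is zero. Thus the
maps given by Theorem \ref{thm:main} cannot be periodic in this case.
\end{remark}

\section{Geography of elliptic $5$-manifolds}\label{sec:geography}

We return to the problem stated in the introduction. By Theorem \ref{thm:MP}, an
elliptic manifold has a finite cover with free abelian fundamental group, and it
is enough to decide whether that cover is elliptic.

\begin{theorem}\label{thm:five}
Let $M$ be a closed oriented $5$-manifold with $\pi_2(M)$ finitely generated.
Then $M$ is elliptic if and only if it has a finite cover $M'$, with
$\pi_1(M')=\Z^b$, which satisfies one of the following conditions:
\begin{enumerate}
\item $b=0$ and $b_2(M')\leq4$;
\item $b=1$, the monodromy on $H^2(\wM;\R)$ is diagonalizable on $H_u\otimes\C$,
and $b^\pm(H_u)\leq3$;
\item $b\geq2$.
\end{enumerate}
In the last case, a finite cover of $M$ is homotopy equivalent to $T^2\x S^3$,
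$T^3\x S^2$ or $T^5$.
\end{theorem}

\begin{proof}
We may assume that $\pi_1(M)=\Z^b$. The case $b=0$ is contained in \cite{BGM}.
Simply connected $5$-manifolds are formal, so Theorem \ref{thm:BGM} applies. As
$H^4(M;\R)=0$, an embedding of the cohomology exists if and only if
$\bigwedge^2\R^5$ has a subspace of dimension $b_2(M)$ on which all products
vanish. Such a subspace consists of decomposable forms, and its largest possible
dimension is $4$.

If $b=1$, then $M$ is a homotopy mapping torus of type $2$, and we apply Theorem
\ref{thm:main}.

Let $b\geq2$. By Lemma \ref{lem:PD}, $\wM$ is a simply connected Poincar\'e
complex of dimension $5-b$. So it is homotopy equivalent to $S^3$, to $S^2$ or to
a point, and $b$ is $2$, $3$ or $5$. In the last case $M\simeq T^5$. In the other
two, $M$ is a spherical fibration over $T^b$. The classifying spaces of
fibrations with fibre $S^2$ or $S^3$ have finite homotopy groups in degrees at
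most $3$. Multiplication by a suitable integer on $T^b$ kills the successive
obstructions to triviality. Hence a finite cover of $M$ is homotopy equivalent to
$T^b\x S^{5-b}$, which is elliptic.
\end{proof}

\begin{remark}
It is shown in \cite[\S4]{BFM} that the mapping torus of a symplectomorphism of a
closed simply connected $4$-manifold is formal exactly when the eigenvalue $1$
has no Jordan block of size at least two in $H^2$. So an elliptic co-symplectic
manifold of this kind is formal.
\end{remark}

\section{Two mapping tori of dimension $5$ with $b_1=1$}\label{sec:examples}

In this section we exhibit two mapping tori with the same fibre, and with the
same real cohomology in all finite covers, of which exactly one is elliptic.

Let $N_g$ be the connected sum of $g$ copies of $S^2\x S^2$, and let
$A\in\mathrm{GL}(g,\Z)$. The matrix $A\oplus(A^t)^{-1}$ preserves the
intersection form of $N_g$. By a theorem of Wall \cite{Wa}, it is induced by a
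diffeomorphism. Denote its mapping torus by $M_A$.

If $A$ has $g_u$ eigenvalues of modulus one, counted with multiplicity, then
$H_u$ has signature $(g_u,g_u)$. By Theorem \ref{thm:main}, $M_A$ is elliptic if
and only if $g_u\leq3$ and these eigenvalues have no Jordan block of size at
least two. If no eigenvalue of $A$ is a root of unity, Lemma \ref{lem:wang} shows
that every finite cover of $M_A$ has the real cohomology algebra of $S^1\x S^4$.

Consider the matrices
$$
A_1=\begin{pmatrix}2&1\\1&1\end{pmatrix},\qquad
A_2=\begin{pmatrix}0&0&0&-1\\1&0&0&1\\0&1&0&1\\0&0&1&1\end{pmatrix}.
$$
The first has no eigenvalue of modulus one. The characteristic polynomial of the
second is $x^4-x^3-x^2-x+1$, and its roots satisfy $x+x^{-1}=(1\pm\sqrt{13})/2$.
Two of them are real and two have modulus one. The latter are Galois conjugate to
real roots, so they are not roots of unity. We write $kA$ for the block sum of
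$k$ copies of $A$.

\begin{theorem}\label{thm:examples}
The manifolds $M_{4A_1}$ and $M_{2A_2}$ are mapping tori of $N_8$. Both have
fundamental group $\Z$, and all their finite covers have the real cohomology
algebra of $S^1\x S^4$. The first one is elliptic and the second one is not.
Moreover, $M_{kA_1}$ is elliptic for every $k$, and its universal cover has
second Betti number $4k$.
\end{theorem}

\begin{proof}
We have $g_u=0$ for $kA_1$ and $g_u=4$ for $2A_2$. The universal cover of
$M_{kA_1}$ is $N_{2k}\x\R$.
\end{proof}

Thus $M_{2A_2}$ satisfies the three necessary conditions recalled in the
introduction without being elliptic. On the other hand $M_{A_2}$ is elliptic,
since $g_u=2$. In this example $H_u$ is not defined over $\Q$.

\begin{remark}
Both phenomena occur in every dimension $n\geq5$. For $n>5$, the products
$M_{kA_1}\x S^{n-5}$ are elliptic, and the Betti numbers of their universal
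covers are unbounded. The real cohomology of every finite cover of
$M_{kA_2}\x S^{n-5}$ embeds in $\bigwedge\R^n$. However, the algebra $\cH$ of this
product has dimension at least $4k$. By Theorem \ref{thm:obstruction}, the
product is not elliptic when $4k>2^n$.
\end{remark}

\end{document}
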